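\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\btd}{\hfill$\blacktriangledown$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Dimension Count for the Grassmannian Packings\\[2pt]
Obtained from Extraspecial 2-Groups}

\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

Calderbank, Hardin, Rains, Shor and Sloane used an extraspecial 2-group to pack
$2^k$-dimensional subspaces in $\RR^{2^i}$. We give a short proof of their main
theorem, which determines the size and minimal distance of these packings. The
geometry of quadratic forms over $\FF_2$ is replaced by the fact that the symmetric
$n\times n$ matrices form a space of dimension $n(n+1)/2$.

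\section{Introduction}

Let $G(m,n)$ be the set of $n$-dimensional subspaces, or {\em planes}, of $\RR^m$.
The packing problem asks for $N$ planes whose least mutual distance is as large as
possible. Following \cite{CHS}, if $P,Q\in G(m,n)$ have principal angles
$\theta_1,\ldots,\theta_n$ and orthogonal projections $\Pi_P,\Pi_Q$, their distance
is given by
\begin{equation}\label{dist}
d^2(P,Q)=\sin^2\theta_1+\cdots+\sin^2\theta_n=n-\tr(\Pi_P\Pi_Q).
\end{equation}
(The two expressions agree because the $\cos^2\theta_j$ are the eigenvalues of
$\Pi_P\Pi_Q\Pi_P$ on $P$.)

Shor and Sloane \cite{SS} found optimal packings in $G(2^i,2^{i-1})$, and
Calderbank, Hardin, Rains, Shor and Sloane \cite{CHRSS} extended the construction to
every $G(2^i,2^k)$. Their main result, Theorem~1 below, is proved here from first
principles. Their Theorem~2, on smaller packings, follows at once. The unrelated
construction from quadratic residues in their Theorem~3 is not considered.

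The proof in \cite{CHRSS} describes the planes by characters and coordinate frames
\cite[Lemma~3.3]{CCKS}, and finds the distances from a double character sum. For the
number of planes it quotes the formula for the number of totally singular subspaces
of an orthogonal space \cite[Lemma~9.4.1]{BCN}. To derive that formula one usually
enlarges a totally singular subspace $\bar S$ one vector at a time. This requires
identifying the type of the quadratic space $\bar S^\perp/\bar S$ and counting its
singular vectors.

We need none of this geometry. Each plane of dimension $n$ can be cut in half by
certain involutions in the group. Together with the identity, and taken up to sign,
these form an orthogonal basis for the symmetric operators on the plane. So there
are $2\bigl(n(n+1)/2-1\bigr)$ halves, and this determines the size of the packing.
The distance bound takes one line.

Several ingredients are borrowed. Stabilizer groups, their projections, and the
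action of their centralizers on the fixed space are standard in quantum coding
\cite{CRSS}, \cite{Got}. Our distance bound is the calculation of \cite{CHRSS} with
the characters removed; such a form also appears in \cite[Section~III]{DHZ}. Counting
stabilizers by adjoining one generator at a time is the method of
\cite[Proposition~2]{AG} (see also \cite{Gross}), which concerns the complex case,
where there is no quadratic condition to satisfy. The contribution of this note is
to handle that condition by a dimension count, an idea in the spirit of the
Frobenius--Schur count of involutions. We do not know of an earlier proof of the
theorem along these lines.

\section{The group and its stabilizers}

Let $m=2^i$, and index the coordinate vectors $e_u$ of $\RR^m$ by $u\in\FF_2^i$. For
$a,b\in\FF_2^i$ put
$$
X(a)e_u=e_{u+a},\qquad Y(b)e_u=(-1)^{b\cdot u}e_u .
$$
Since $Y(b)X(a)=(-1)^{a\cdot b}X(a)Y(b)$, the orthogonal matrices $\pm X(a)Y(b)$
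form a group $E$. We use three properties of it.

\begin{itemize}
\item[(a)] {\em Any two elements commute or anticommute, and each has square
$\pm I$.} This follows from the relation above. As $g^t=g^{-1}$, an element $g$ is
symmetric if $g^2=I$ and skew-symmetric otherwise.

\item[(b)] {\em Every element other than $\pm I$ has trace $0$.} For $X(a)Y(b)$ has
zero diagonal if $a\ne0$, and $\sum_u(-1)^{b\cdot u}=0$ if $b\ne0$.

\item[(c)] {\em The symmetric elements of $E$ span the symmetric matrices.} By (b),
the $m^2$ matrices $X(a)Y(b)$ are mutually orthogonal under
$\langle M,M'\rangle=\tr(M^tM')$, so they span all matrices. Now take symmetric
parts.
\end{itemize}

A {\em stabilizer} is a subgroup $A$ of $E$ that does not contain $-I$. By (a) its
elements have square $I$, so they are symmetric and $A$ is elementary abelian. Let
$P_A$ be the space of vectors fixed by $A$. The orthogonal projection onto $P_A$ is
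the average $\Pi_A=|A|^{-1}\sum_{h\in A}h$. Writing $n=m/|A|$, we see from (b) that
for $g\in E$
\begin{equation}\label{tr}
\tr(g\Pi_A)=
\begin{cases}
\phantom{-}n & \text{if } g\in A,\\
-n & \text{if } g\in -A,\\
\phantom{-}0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular $\dim P_A=n$, and $P_A$ determines $A$.

These are the planes of \cite{CHRSS}, where they are described as follows. A
subspace $\bar S$ of the binary vector space $\bar E=E/\{\pm I\}$ is
{\em totally singular} if every element of its preimage $S$ has square $I$, and the
{\em invariant subspaces} of $S$ are its joint eigenspaces. Given such an
eigenspace, the elements of $S$ acting on it as $+1$ form a stabilizer $A$ with
$S=A\cup-A$, and the eigenspace is $P_A$. Conversely, for any stabilizer $A$ the
group $S=A\cup-A$ is such a preimage, with $|\bar S|=|A|$, and $P_A$ is one of its
joint eigenspaces.

\section{The packings from all stabilizers of a given order}

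\paragraph{Theorem 1 (\cite{CHRSS}).}
{\em Let $0\le k\le i-1$. The planes $P_A$ with $|A|=2^{i-k}$, that is, the
invariant subspaces belonging to the $(i-k)$-dimensional totally singular subspaces
of $\bar E$, form a packing in $G(2^i,2^k)$. Its minimal distance is exactly
$2^{(k-1)/2}$, and its size is
$$
N=2^{i-k}\gauss{i}{k}\prod_{j=k}^{i-1}(2^j+1),
\qquad\text{where}\quad
\gauss{i}{k}=\prod_{j=0}^{k-1}\frac{2^{i-j}-1}{2^{k-j}-1}.
$$}

\paragraph{Proof.}
{\em The distance.} Let $A\ne B$ be stabilizers of order $2^{i-k}$, and let $n=2^k$.
Averaging (\ref{tr}) over $g\in B$ gives
\begin{equation}\label{overlap}
\tr(\Pi_A\Pi_B)=n\,\frac{|A\cap B|-|(-A)\cap B|}{|B|}\le\frac n2 ,
\end{equation}
because $A\cap B$ is a proper subgroup of $B$. So $d^2\ge n/2$ by (\ref{dist}).
Equality holds when $A$ is generated by $Y(b_1),\ldots,Y(b_{i-k})$, the $b_j$ being
distinct coordinate vectors of $\FF_2^i$, and $B$ has the same generators with
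$X(b_1)$ in place of $Y(b_1)$.

\medskip\noindent
{\em Halving a plane.} We claim that any stabilizer $A$, with $\dim P_A=n$ say, has
index 2 in exactly $(n-1)(n+2)$ stabilizers. Let $C$ be the set of symmetric
elements of $E$ that commute with all of $A$. It is a union of cosets of $A$. The
stabilizers in question are the groups $A\cup gA$, one for each coset
$gA\subseteq C$ other than $\pm A$. So we must show that $C$ consists of $n(n+1)$
cosets.

Write $\Pi=\Pi_A$, and let $W$ be the space of all $\Pi M\Pi$ with $M$ symmetric.
This is the space of symmetric operators on $P_A$, of dimension $n(n+1)/2$. By (c)
it is spanned by the $\Pi g\Pi$ with $g\in E$ symmetric. If $g\in C$ then
$\Pi g\Pi=g\Pi$. Otherwise $g$ anticommutes with some $h\in A$, and
$$
\Pi g\Pi=\Pi gh\Pi=-\Pi hg\Pi=-\Pi g\Pi,\quad\text{so}\quad \Pi g\Pi=0 .
$$
Thus the matrices $g\Pi$ $(g\in C)$ span $W$. Each depends only on the coset $gA$,
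and by (\ref{tr}) the inner product $\langle g\Pi,g'\Pi\rangle=\tr(gg'\Pi)$ is $n$,
$-n$ or $0$ according as $g'A$ is $gA$, $-gA$ or neither. Choosing one coset from
each pair $\pm gA$ therefore gives an orthogonal basis of $W$. Hence there are
$n(n+1)/2$ pairs, as required.

\medskip\noindent
{\em The size.} Let $N_j$ be the number of stabilizers of order $2^{i-j}$, so that
$N_i=1$. Each of them has $2^{i-j}-1$ subgroups of index 2. Counting inclusions of
index 2 in two ways, and using the claim with $n=2^{j+1}$, we get
\begin{equation}\label{rec}
(2^{i-j}-1)\,N_j=(2^{j+1}-1)(2^{j+1}+2)\,N_{j+1},\qquad 0\le j<i .
\end{equation}
Therefore
$$
N_k=\prod_{j=k}^{i-1}2\,(2^j+1)\,\frac{2^{j+1}-1}{2^{i-j}-1},
$$
and the product of the fractions is $\gauss{i}{i-k}=\gauss{i}{k}$. \btd

\bigskip
The vanishing of $\Pi g\Pi$ also gives the principal angles, which are stated in
\cite{CHRSS} without details (compare \cite{AP}). Let $B_0$ be the subgroup of $B$
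that commutes with all of $A$, and let $s$ be its index in $B$. Only the elements of
$B_0$ contribute to $\Pi_A\Pi_B\Pi_A$, so this matrix is $s^{-1}$ times the
projection $\Pi_{B_0}\Pi_A$. Hence $s\cdot\tr(\Pi_A\Pi_B)$ of the angles between
$P_A$ and $P_B$ equal $\arccos s^{-1/2}$, and the rest equal $\pi/2$.

\paragraph{Examples.}
For $k=i-1$ there are $(m-1)(m+2)$ planes with $d^2=m/4$. This is the packing of
\cite{SS}. It is optimal, since any $N>m(m+1)/2$ planes in $G(m,n)$ have minimal
distance satisfying $d^2\le n(m-n)/m$, the orthoplex bound \cite[Cor.~5.3]{CHS}. The
halving step says that an orthoplex of this kind is present inside every $P_A$ of
dimension at least 2, with the matrices $g\Pi\ne\pm\Pi$ $(g\in C)$ as its vertices.

In $\RR^{16}$, the recurrence (\ref{rec}) gives
$$
270,\qquad 270\cdot\tfrac{70}{3}=6300,\qquad
6300\cdot\tfrac{18}{7}=16200,\qquad 16200\cdot\tfrac{4}{15}=4320
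$$
planes of dimensions $8,4,2,1$ respectively, in agreement with Table~I of
\cite{CHRSS}.

\section{Smaller packings}

The packings that \cite{CHRSS} obtains from spreads and cliques rest on the
following result, which is also a consequence of (\ref{overlap}).

\paragraph{Theorem 2 (\cite{CHRSS}).}
{\em Take $M$ totally singular $(i-k)$-dimensional subspaces of $\bar E$ whose
pairwise intersections have dimension at most $\ell$. Their invariant subspaces form
a packing of $2^{i-k}M$ planes in $G(2^i,2^k)$ with $d^2\ge 2^k-2^{2k+\ell-i}$.}

\paragraph{Proof.}
The joint eigenspaces of one preimage $S$ are mutually orthogonal, have dimension
$2^k$ and span $\RR^m$. So there are $2^{i-k}$ of them, and $d^2=2^k$ for any two.
If $P_A$ and $P_B$ belong to different subspaces $\bar S$ and $\bar S'$, then $A\ne B$
and $A\cap B$ embeds in $\bar S\cap\bar S'$. Thus $|A\cap B|\le2^\ell$, and
(\ref{overlap}) gives $\tr(\Pi_A\Pi_B)\le 2^{2k+\ell-i}$. \btd

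\begin{thebibliography}{99}

\bibitem{AG}
S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits,
{\em Phys. Rev. A} {\bf 70} (2004), 052328.

\bibitem{AP}
K. M. R. Audenaert and M. B. Plenio, Entanglement on mixed stabiliser states I:
normal forms and reduction procedures, arXiv:quant-ph/0505036.

\bibitem{BCN}
A. E. Brouwer, A. M. Cohen and A. Neumaier, {\em Distance-Regular Graphs},
Springer, 1989.

\bibitem{CCKS}
A. R. Calderbank, P. J. Cameron, W. M. Kantor and J. J. Seidel,
$\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets,
{\em Proc. London Math. Soc.} {\bf 75} (1997), 436--480.

\bibitem{CHRSS}
A. R. Calderbank, R. H. Hardin, E. M. Rains, P. W. Shor and N. J. A. Sloane,
A group-theoretic framework for the construction of packings in Grassmannian spaces,
{\em J. Algebraic Combin.} {\bf 9} (1999), 129--140; arXiv:math/0208002.

\bibitem{CRSS}
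A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, Quantum error
correction and orthogonal geometry, {\em Phys. Rev. Lett.} {\bf 78} (1997),
405--408.

\bibitem{CHS}
J. H. Conway, R. H. Hardin and N. J. A. Sloane, Packing lines, planes, etc.:
packings in Grassmannian spaces, {\em Experiment. Math.} {\bf 5} (1996), 139--159.

\bibitem{DHZ}
N. Dangniam, Y.-G. Han and H. Zhu, Optimal verification of stabilizer states,
arXiv:2007.09713.

\bibitem{Got}
D. Gottesman, {\em Stabilizer Codes and Quantum Error Correction}, Ph.D. thesis,
Caltech, 1997; arXiv:quant-ph/9705052.

\bibitem{Gross}
D. Gross, Hudson's theorem for finite-dimensional quantum systems,
{\em J. Math. Phys.} {\bf 47} (2006), 122107.

\bibitem{SS}
P. W. Shor and N. J. A. Sloane, A family of optimal packings in Grassmannian
manifolds, {\em J. Algebraic Combin.} {\bf 7} (1998), 157--163.

\end{thebibliography}

\end{document}
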